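\documentclass[10pt]{amsart}
\usepackage[left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\def\Escr{{\mathcal E}}
\def\Fscr{{\mathcal F}}
\def\Gscr{{\mathcal G}}
\def\Pscr{{\mathcal P}}
\def\Qscr{{\mathcal Q}}
\def\Tscr{{\mathcal T}}
\def\Ol{{\mathcal O}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\id{\operatorname{id}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\RHom{\operatorname{RHom}}
\def\RHomscr{\operatorname{\mathcal{R}\mathit{Hom}}}
\def\RG{\operatorname{R\Gamma}}
\def\Spec{\operatorname{Spec}}
\def\Perf{\operatorname{Perf}}
\def\coh{\operatorname{coh}}
\def\Qch{\operatorname{Qch}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
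\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title[]{A valuative criterion for adjoints to a Fourier-Mukai transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when a Fourier-Mukai functor between quasi-compact, quasi-separated schemes or algebraic spaces has a left adjoint, and when its right adjoint is again a Fourier-Mukai functor, and we give the kernels of these adjoints. The original kernel is an arbitrary quasi-coherent complex, and no Noetherian, finite type, flatness or separation hypothesis is made. The answer is a valuative criterion. In the separated case it says that the kernel is relatively perfect with universally closed support; this simpler answer fails for every non-separated space. This completes work of \cite{Riz, Bal, BZNP, DLM, GL}.
\end{abstract}

\maketitle

\section{Introduction}

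Since Orlov's representability theorem \cite{Orlov}, functors between derived categories of schemes have mostly been studied through their kernels. A complex $\Pscr$ on $X\times_S Y$ defines the Fourier-Mukai transform
$$\Phi^{X\to Y}_{\Pscr}(\cdot)=\pi_{Y*}(\pi_X^*(\cdot)\otimes\Pscr):D_{\Qch}(X)\to D_{\Qch}(Y).$$
Criteria for full faithfulness and constructions of twists both start from the adjoints of this functor. One would therefore like to read off from $\Pscr$ whether adjoint kernels exist, and what they are.

Perfect kernels with proper support were treated in \cite{AL}, and relatively perfect kernels on projective schemes in \cite{HLS1, HLS2, Bal}. Rizzardo \cite{Riz} gave the formulas $\RHomscr(\Pscr,\pi_X^!\Ol_X)$ and $\RHomscr(\Pscr,\pi_Y^!\Ol_Y)$ for separated schemes essentially of finite type over a Noetherian base, under a quasi-projectivity or Tor-dimension hypothesis. For pseudo-coherent kernels, proper Noetherian schemes are treated in \cite{DLM} and proper families of Noetherian algebraic spaces in \cite{GL}. The closest converse result is due to Ben-Zvi, Nadler and Preygel \cite[Theorem 3.0.4]{BZNP}: for a separated source of finite presentation and a Noetherian target, linear functors from perfect to coherent complexes correspond to coherent kernels with support proper over the target. All of these results assume separatedness and some finiteness of the spaces.

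Here we give a necessary and sufficient condition with no such assumptions. Its statement needs two pieces of notation. First, we choose a space $Z\to X$ and a complex $\Qscr$ on it, which we call a \emph{model} of $\Pscr$ over $X$.
\begin{itemize}
\item If $X$ is Noetherian and $Y$ is of finite type over $S$, or if $Y$ is flat and of finite presentation over $S$, we may simply take $Z=X\times_SY$ and $\Qscr=\Pscr$.
\item In general there is an affine morphism $Y\to Y_0$ with $Y_0$ of finite type over $\ZZ$. We take for $Z$ the derived product of $X$ and $Y_0$ over $\ZZ$, and for $\Qscr$ the direct image of $\Pscr$.
\end{itemize}
Second, a \emph{test ring} is a complete valuation ring $V$ of rank one whose fraction field $K$ is algebraically closed. We let $t\in V$ be a nonzero non-unit and write $\widehat{M}$ for the derived $t$-adic completion of $M\in D(V)$. A \emph{test square} is a commutative square
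$$\xymatrix{
\Spec K \ar[r]^-{z}\ar[d] & Z\ar[d]\\
\Spec V \ar[r]_-{x}\ar@{-->}[ur]^{z_i} & X.
}$$
It has finitely many lifts $z_1,\dots,z_r$, where $r\geq 0$. As $z^*\Qscr=(z_i^*\Qscr)[1/t]$ for every $i$, there is a natural map
\begin{equation}\label{rho}
\rho: z^*\Qscr\longrightarrow \bigoplus_{i=1}^r \widehat{z_i^*\Qscr}\,[1/t].
\end{equation}

\begin{theorem}[Theorem \ref{left}, Theorem \ref{right}]\label{thm1}
Let $X\to S$ and $Y\to S$ be morphisms of quasi-compact, quasi-separated algebraic spaces, and let $\Pscr$ be any object of $D_{\Qch}(X\times_SY)$.
\begin{enumerate}
\item Let $(Z,\Qscr)$ be a model of $\Pscr$ over $X$. Then $\Phi^{X\to Y}_{\Pscr}$ has a left adjoint if and only if
\begin{enumerate}
\item $\Qscr$ has finite Tor-dimension over $X$,
\item $\Qscr$ is pseudo-coherent on each stratum of some finite stratification of $Z$, and
\item the map $\rho$ is an isomorphism for every test square.
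\end{enumerate}
The left adjoint is then $\Phi^{Y\to X}_{\Pscr_L}$, where
$$\Pscr_L=\RHomscr^{\Qch}_{X\times_SY}(\Pscr,\pi_X^\times\Ol_X).$$
\item The right adjoint of $\Phi^{X\to Y}_{\Pscr}$ is a Fourier-Mukai transform if and only if the same conditions hold with $X$ and $Y$ exchanged. It is then $\Phi^{Y\to X}_{\Pscr_R}$, where
$$\Pscr_R=\RHomscr^{\Qch}_{X\times_SY}(\Pscr,\pi_Y^\times\Ol_Y).$$
\end{enumerate}
\end{theorem}

Here $\pi^\times$ is the right adjoint of $\pi_*$, and $\RHomscr^{\Qch}$ is the internal Hom of $D_{\Qch}$. If $\Qscr$ is pseudo-coherent, then $\rho$ is the diagonal map $z^*\Qscr\to(z^*\Qscr)^{\oplus r}$, and (c) is the valuative criterion of properness for the support. In general (c) lets the generic fiber of $\Qscr$ be divided among the different lifts. In the separated case there is at most one lift, and the criterion takes a familiar form in which no model appears. (Relative perfection for morphisms not of finite type is defined in Definition \ref{relperf}.)

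\begin{theorem}[Theorem \ref{separated}, Corollary \ref{shriek}]\label{thm2}
In the situation of Theorem \ref{thm1}, assume either that $Y$ is separated over $S$ or that $\Pscr$ is $\pi_X$-perfect. Then $\Phi^{X\to Y}_{\Pscr}$ has a left adjoint if and only if $\Pscr$ is $\pi_X$-perfect and its support is separated and universally closed over $X$.

Suppose that $X$, $Y$, $S$ are schemes, $X$ is Noetherian, and $Y\to S$ is separated and essentially of finite type. Then the condition says that $\Pscr\in D^b_{\coh}(X\times_SY)$ has finite Tor-dimension and proper support over $X$, and when it holds
$$\Pscr_L=\RHomscr_{X\times_SY}(\Pscr,\pi_X^!\Ol_X).$$
The symmetric statements hold for the right adjoint.
\end{theorem}

Thus the quasi-projectivity and compactification hypotheses of \cite[Theorem 1.1]{Riz} can be dropped. On the other hand a condition on the support, which does not appear in the arXiv version of that theorem, is necessary (Example \ref{affineline}). We also obtain the following, which is in \cite{Riz} for projective schemes.

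\begin{corollary}[Corollary \ref{equivalence}]
Let $X$ and $Y$ be separated over $S$. If $\Phi^{X\to Y}_{\Pscr}$ is an equivalence, then $\Pscr$ is $\pi_X$- and $\pi_Y$-perfect, its support is universally closed over $X$ and over $Y$, and both $\Pscr_L$ and $\Pscr_R$ are kernels of the inverse.
\end{corollary}

Theorem \ref{thm2} cannot replace Theorem \ref{thm1}: its conclusion fails for every non-separated $Y$ (Proposition \ref{sharp}). Moreover, already on a non-separated complex curve, there are kernels admitting a left adjoint which cannot be built from coherent sheaves on proper schemes (Proposition \ref{exotic}).

Parts of this picture are known. The formal step, from preservation of perfect complexes to an adjoint kernel, goes back to Ballard \cite[\S 3]{Bal}; compare the prim objects of \cite{HM}. For $X$ Noetherian and $Y$ separated of finite type, the criterion in Theorem \ref{thm2} can be deduced from this step and \cite{BZNP}. For $Y$ of finite type, its sufficiency is Kiehl's finiteness theorem \cite{Kiehl}, extended to algebraic spaces and stacks in \cite{HL}. Converses to that theorem for separated morphisms appear in \cite[Lemma 0.20]{Neeman} and in the sections of \cite{stacks} on characterizing pseudo-coherent complexes. To our knowledge Theorem \ref{thm1} is new even for non-separated schemes of finite type over $\CC$, and so is Theorem \ref{thm2} in the absence of finiteness hypotheses.

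The main ingredient is a test for pseudo-coherence by strata and valuation rings (Proposition \ref{key}). Its proof uses gluing along a completion as in \cite{BL}, and reduction to rank one as in \cite{BM}. We combine it with Grothendieck's d\'evissage, and with derived base change from a Noetherian ring as in \cite{SAG, HL}.

\subsection{Notation and conventions}
A \emph{space} is a quasi-compact, quasi-separated algebraic space. Functors are derived, and we write $f_*$, $f^*$, $\otimes$ for them; thus the restriction of a complex to a stratum is its derived pullback. Grading is cohomological. We view $D_{\Qch}(Z)$ as a stable $\infty$-category, and $\Perf(Z)$ is the subcategory of perfect complexes. The \emph{support} of a complex is the set of points where its stalk is nonzero; when closed, it carries the reduced structure.

Derived spaces occur only as derived fiber products of ordinary ones. Their points and subspaces, and the morphisms to them from ordinary schemes, are those of the underlying ordinary space. A complex is \emph{pseudo-coherent} if locally, for every $m$, it receives a map from a perfect complex with cone in degrees $\leq -m$.

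\section{Preliminaries}

We begin with the standard results that will be used.

\begin{lemma}\label{basic}
Let $f:Z\to Z'$ be a morphism of possibly derived spaces.
\begin{enumerate}
\item The functor $f_*$ preserves colimits, has finite cohomological amplitude, satisfies the projection formula and commutes with derived base change.
\item $D_{\Qch}(Z)$ is compactly generated, and its compact objects are the perfect complexes.
\item If $f$ is quasi-affine, then $f^*\Perf(Z')$ generates $\Perf(Z)$ as a thick subcategory.
\item If $Z$ is ordinary and $\Fscr$ is pseudo-coherent, then for every $m$ there is a map $\Escr\to\Fscr$ with $\Escr\in\Perf(Z)$ and cone in degrees $\leq -m$.
\item If $Z$ is ordinary, then $\Fscr\in D_{\Qch}(Z)$ is bounded if and only if $\RG(Z,\Escr\otimes\Fscr)$ is bounded for all $\Escr\in\Perf(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) see \cite[\S3.4.2, \S9.6.1]{SAG}. Part (3) follows from (2), since $f_*$ is conservative. Parts (4) and (5) are in \cite[Derived Categories of Spaces]{stacks}, in the sections on approximation by perfect complexes and on detecting boundedness; for schemes, (4) is \cite[Theorem 4.1]{LN}.
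\end{proof}

\begin{lemma}\label{pc}
Let $R\to R'$ be a map of commutative ring spectra concentrated in degrees $\leq 0$.
\begin{enumerate}
\item A bounded above $R$-module $M$ is pseudo-coherent if and only if $M\otimes_RH^0(R)$ is. Pseudo-coherence is local for the flat topology.
\item A module is perfect if and only if it is pseudo-coherent and of finite Tor-dimension.
\item If $R'$ is pseudo-coherent as an $R$-module, then an $R'$-module is pseudo-coherent over $R'$ if and only if it is so over $R$.
\item Consider a class of bounded above $R$-modules, closed under cones of maps from shifts of finite free modules. If the top cohomology of every nonzero member is finitely generated over $H^0(R)$, then all members are pseudo-coherent.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1)--(3) see \cite[\S\S 2.7, 2.8.4, 5.6.1]{SAG}. For (4), kill the top cohomology repeatedly.
\end{proof}

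\begin{lemma}\label{approx}\cite[Theorem 1.2.2]{CLO}, \cite[Limits of Algebraic Spaces]{stacks}
Every space $Z$ is a cofiltered limit, with affine transition maps, of spaces $Z_\lambda$ of finite type over $\ZZ$. If $Z$ is separated, then so is $Z_\lambda$ for large $\lambda$. Morphisms of finite presentation to $Z$ descend to some $Z_\lambda$, together with the properties of being surjective, flat, \'etale, or of having affine source.
\end{lemma}

\subsection{The twisted inverse image}\label{twisted}
The functor $p_*:D_{\Qch}(Z)\to D_{\Qch}(X)$ always has a right adjoint $p^\times$, and $p^\times\Ol_X$ is bounded below by Lemma \ref{basic}(1). The internal Hom $\RHomscr^{\Qch}$ agrees with $\RHomscr$ whenever the latter has quasi-coherent cohomology.

A separated morphism $p$ of Noetherian schemes, essentially of finite type, factors as $\bar p\circ j$ with $\bar p$ proper and $j$ a localizing immersion, and $p^!\Ol_X=j^*\bar p^\times\Ol_X$ \cite{Nayak}. Since $j$ is a flat monomorphism, $j^*j_*\cong\id$ on $D_{\Qch}$.

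\subsection{Relative perfect complexes}
A \emph{chart} of $p:Z\to X$ is a ring map $A\to B$ with compatible \'etale morphisms $\Spec A\to X$ and $\Spec B\to Z$. A complex $\Pscr\in D_{\Qch}(Z)$ has \emph{finite Tor-dimension over $X$} if on every chart it has finite Tor-dimension over $A$. It suffices to check this on a cover by charts.

\begin{definition}\label{relperf}
Let $p:Z\to X$ be any morphism of spaces. A complex $\Pscr\in D_{\Qch}(Z)$ is \emph{$p$-perfect} if $Z$ is covered by charts $A\to B$, each admitting a map of $A$-algebras $A[x_1,\dots,x_n]\to B$ such that $\Pscr|_{\Spec B}$ is perfect over $A[x_1,\dots,x_n]$.
\end{definition}

By (1) and (2) of the next lemma, for $p$ of finite type this is Illusie's notion \cite{Illusie}.

\begin{lemma}\label{polynomial}
Let $A$ be a ring and $R=A[x_1,\dots,x_n]$.
\begin{enumerate}
\item If $M\in D(R[y])$ is perfect over $R$, then it is perfect over $R[y]$.
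\item If $M\in D(R)$ is pseudo-coherent, and of finite Tor-dimension over $A$, then it is perfect.
\item Let $B$ be an $R$-algebra, let $M\in D(B)$ be perfect over $R$, and let $J$ be the kernel of $B\to\End_{D(R)}(M)$. Then the support of $M$ in $\Spec B$ is $V(J)$, and $B/J$ is integral over $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $M$ is the cone of $y\otimes1-1\otimes y$ on $M\otimes_RR[y]$. In (2), for an $R$-module $N$ the complex $M\otimes_RN$ is the Koszul complex of the operators $x_i\otimes1-1\otimes x_i$ on $M\otimes_AN$. So $M$ has finite Tor-dimension over $R$.

For (3), let $\mathfrak q\subset B$ be a prime. Compactness gives $\Hom_{D(R)}(M,M_{\mathfrak q})=\End_{D(R)}(M)_{\mathfrak q}$. Hence $M_{\mathfrak q}=0$ if and only if $J\not\subset\mathfrak q$. An endomorphism of $M$ is represented by an endomorphism of a bounded complex of finite projective $R$-modules, so it is integral by Cayley-Hamilton.
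\end{proof}

\begin{remark}\label{noetherian}
If $X$ and $Z$ are Noetherian, then $\Pscr$ is $p$-perfect if and only if it lies in $D^b_{\coh}(Z)$, has finite Tor-dimension over $X$, and has support of finite type over $X$. Indeed, on a chart, $H^*(\Pscr)$ is finite over some $A[x_1,\dots,x_n]$ exactly when it is finite over $B$ and $B/\operatorname{Ann}H^*(\Pscr)$ is of finite type over $A$. The last condition can be checked modulo the nilradical. Now use Lemma \ref{polynomial}(2).
\end{remark}

\subsection{Quasi-perfect complexes and models}
The following terminology is that of \cite{GL}; the notion is due to \cite{Bal}.

\begin{definition}
A complex $\Pscr\in D_{\Qch}(Z)$ is \emph{quasi-perfect} over $X$ if $p_*(\Escr\otimes\Pscr)$ is perfect for every $\Escr\in\Perf(Z)$.
\end{definition}

\begin{lemma}\label{qp}
\begin{enumerate}
\item Being quasi-perfect is \'etale local on $X$.
\item If $h:Z\to Z'$ is a quasi-affine morphism over $X$, then $\Pscr$ is quasi-perfect if and only if $h_*\Pscr$ is.
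\item A complex $\Pscr$ on $X\times_SY$ is quasi-perfect over $X$ if and only if $\pi_{X*}(\pi_Y^*\Gscr\otimes\Pscr)$ is perfect for every $\Gscr\in\Perf(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagonal of a space is quasi-affine, hence so is any morphism from an affine scheme to a space. Thus for $U$ affine and \'etale over $X$, the projections $Z\times_XU\to Z$ and $U\times_SY\to Y$ are quasi-affine. All three statements now follow from Lemma \ref{basic}(1) and (3).
\end{proof}

\begin{definition}\label{model}
A morphism $Z\to X$, with $Z$ possibly derived, is \emph{admissible} if \'etale locally on $X$ it is the derived base change, along a ring map $A_0\to A$, of a space of finite type over a Noetherian ring $A_0$. A \emph{model} over $X$ of $\Pscr\in D_{\Qch}(X\times_SY)$ is a pair $(Z,h_*\Pscr)$, where $Z\to X$ is admissible and $h:X\times_SY\to Z$ is a quasi-affine morphism over $X$.
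\end{definition}

The pairs described in the introduction are models. A finite type morphism to a Noetherian space is clearly admissible, and a flat morphism of finite presentation is admissible by Lemma \ref{approx}. The same lemma provides an affine morphism $Y\to Y_0$. The map $X\times_SY\to X\times_\ZZ Y$ is a base change of the diagonal of $S$, so its composite with the map to the derived product of $X$ and $Y_0$ is quasi-affine. In particular, models always exist.

\subsection{Completions and test rings}
Let $a$ be an element of a ring $R$. We say that $M\in D(R)$ is \emph{$a$-local} if $a$ acts invertibly on it, and \emph{complete} if the map to its derived $a$-adic completion $\widehat M$ is an isomorphism. We use the following facts \cite[\S7.3]{SAG}. The cone of $M\to\widehat M$ is $a$-local. If $M$ lies in degrees $\leq0$, so does $\widehat M$. A complex is complete if and only if its cohomology modules are, and complete modules are closed under kernels, cokernels and extensions. A complete module $N$ with $aN=N$ is zero.

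Over a test ring, completion is taken with respect to $t$, and does not depend on the choice of $t$. Pseudo-coherent complexes over a test ring are complete.

\begin{lemma}\label{rankone}
\begin{enumerate}
\item Let $a$ be a nonzero non-unit of a valuation ring $V'$. There is a test ring $V$ and a map $\Spec V\to\Spec V'$ sending the generic point to the largest prime not containing $a$, and the closed point to the smallest prime containing $a$.
\item Let $Q$ be a constructible subset of a quasi-compact, quasi-separated scheme. Suppose that every map from the spectrum of a test ring which sends the generic point into $Q$ also sends the closed point into $Q$. Then $Q$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the two primes are $\mathfrak q=\bigcap_na^nV'$ and $\mathfrak p=\sqrt{aV'}$, and $(V'/\mathfrak q)_{\mathfrak p}$ has rank one. Extend its valuation to an algebraic closure of the fraction field, and complete.

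For (2), suppose that $Q$ is not closed. Being constructible, it is not stable under specialization. So there is a valuation ring $V'$ mapping to the scheme such that the preimage $Q'\subset\Spec V'$ of $Q$ contains the generic point but not the closed point. Now $Q'$ is a Boolean combination of finitely many principal open sets $D(a)$, and these form a chain. Hence for one of them, the largest prime not containing $a$ is in $Q'$ and the smallest prime containing $a$ is not. This contradicts (1).
\end{proof}

\section{The valuative criterion}

\subsection{A test for pseudo-coherence}
A \emph{stratification} of $Z$ is a finite family of finitely presented immersions into the underlying ordinary space whose images partition $Z$.

\begin{definition}
A bounded above complex $\Pscr\in D_{\Qch}(Z)$ is \emph{constructible} if it is pseudo-coherent on each stratum of some stratification.
\end{definition}

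Constructibility is preserved by pullback and by finite direct sums.

\begin{lemma}\label{descent}
Let $u$ be a surjective morphism of finite presentation onto the ordinary space underlying $Z$. If $\Pscr\in D^-_{\Qch}(Z)$ and $u^*\Pscr$ is constructible, then $\Pscr$ is constructible.
\end{lemma}

\begin{proof}
Replacing the source of $u$ by a disjoint union of strata, we may assume that $u^*\Pscr$ is pseudo-coherent. By Lemma \ref{approx}, $u$ is a base change of a surjection of finite type between Noetherian spaces. Generic flatness then gives a stratification of $Z$ over whose strata $u$ is faithfully flat. Apply Lemma \ref{pc}(1).
\end{proof}

\begin{proposition}\label{key}
Let $Z$ be a possibly derived space and $M\in D^-_{\Qch}(Z)$. Then $M$ is pseudo-coherent if and only if it is constructible and $v^*M$ is complete for every morphism $v:\Spec V\to Z$ from a test ring.
\end{proposition}

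\begin{proof}
The conditions are clearly necessary. For sufficiency we may assume, by Lemma \ref{pc}(1), that $Z=\Spec R$ for an ordinary ring $R$. Each stratum is a finite union of subschemes of the form $D(b)\cap V(c_1,\dots,c_m)$. Let $a_1,\dots,a_n\in R$ be all the elements $b$, $c_i$ that occur. Then $M$ becomes pseudo-coherent over each of the rings
$$\bigl(R/(a_i:i\in I)\bigr)[a_j^{-1}:j\notin I],\qquad I\subset\{1,\dots,n\}.$$
We induct on $n$, the case $n=0$ being trivial. Put $a=a_n$. The hypotheses pass to $R/(a)$ and $R[1/a]$, so $M\otimes_RR/(a)$ and $M[1/a]$ are pseudo-coherent over these rings.

Let $R'$ and $M'$ be the derived $a$-adic completions of $R$ and $M$. Then $R'$ is a commutative ring spectrum in degrees $\leq0$ with $H^0(R')/(a)=R/(a)$, and $M'$ is a bounded above $R'$-module. The element $a$ lies in the Jacobson radical of $H^0(R')$, because each quotient $H^0(R')/(1-ab)$ is complete and $a$-local, hence zero. Let $N$ be the cone of $M\otimes_RR'\to M'$. It is $a$-local.

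\emph{Step 1: $M'$ is pseudo-coherent over $R'$.} Consider the class of complete, bounded above $R'$-modules $L$ such that $L\otimes_{R'}R/(a)$ is pseudo-coherent. It contains $M'$, since $N\otimes_{R'}R/(a)=0$. The top cohomology of such an $L$ is complete and finitely generated modulo $a$, hence finitely generated. So Lemma \ref{pc}(4) applies.

\emph{Step 2: $N=0$.} As $N$ is the cone of $M[1/a]\otimes_RR'\to M'[1/a]$, it is pseudo-coherent over $R'[1/a]$. Suppose $N\neq0$, and let $H$ be its top cohomology. This is a nonzero finite module over $H^0(R')[1/a]$. Choose a prime $\mathfrak q\subset H^0(R')$, not containing $a$, in the support of $H$. Since $a$ is in the Jacobson radical, there is a map from $H^0(R')$ to a valuation ring, with kernel $\mathfrak q$, under which $a$ is not a unit. By Lemma \ref{rankone}(1) we get a map $H^0(R')\to V$ to a test ring, sending $a$ to a nonzero non-unit, whose kernel contains $\mathfrak q$. This kernel lies in the support of $H$, so $H\otimes K\neq0$. Hence $N\otimes_{R'}V\neq0$. But in the triangle
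$$M\otimes_RV\to M'\otimes_{R'}V\to N\otimes_{R'}V$$
the first term is complete by hypothesis, and the second by Step 1. So the third is complete and $a$-local, hence zero. This is a contradiction.

\emph{Step 3: $M$ is pseudo-coherent.} Consider the class of $L\in D^-(R)$ such that $L[1/a]$ and $L\otimes_RR'$ are pseudo-coherent over $R[1/a]$ and $R'$. It contains $M$ by Steps 1 and 2. The top cohomology of such an $L$ has a finitely generated submodule whose quotient $C$ satisfies $C[1/a]=0$ and $H^0(C\otimes_RR')=0$. Since $C$ is $a$-power torsion and the cone of $R\to R'$ is $a$-local, $C\cong C\otimes_RR'$. So $C=0$, and Lemma \ref{pc}(4) applies again.
\end{proof}

\subsection{Chow diagrams}\label{chowsection}
Fix a Noetherian ring $A_0$, a space $Z_0$ of finite type over $A_0$, and an $A_0$-algebra $A$. Dropping the subscript $0$ denotes derived base change to $A$, so that $Z$ is the derived base change of $Z_0$. We use the same letter for a morphism and its base change.

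\begin{definition}
A \emph{Chow diagram} is a diagram $Z_0\xleftarrow{f}W_0\xrightarrow{g}T_0$ over $A_0$, where $W_0$ is an integral scheme, $f$ is proper and is finite over a dense open subspace of its image, $T_0$ is an integral closed subscheme of some $\PP^N_{A_0}$, and $g$ is a local isomorphism.
\end{definition}

Thus $W_0$ is a finite union of nonempty open sets $W_{0,i}$ on which $g$ is an open immersion. In particular $g$ is an isomorphism over the dense open set $g(\bigcap_iW_{0,i})$.

\begin{lemma}\label{chow}
Every integral closed subspace $\Sigma\subset Z_0$ equals $f(W_0)$ for some Chow diagram. The complexes $f_*\Ol_{W_0}$, for all Chow diagrams, generate $D^b_{\coh}(Z_0)$ as a thick subcategory.
\end{lemma}

\begin{proof}
We follow the usual proof of Chow's lemma. There is a finite surjection $\Sigma'\to\Sigma$ from an integral scheme \cite[Th\'eor\`eme 16.6]{LMB}. Cover $\Sigma'$ by finitely many nonempty affine open sets $U_i$, choose immersions $U_i\to\PP^{n_i}_{A_0}$, and put $U=\bigcap_iU_i$ and $\Pi=\prod_i\PP^{n_i}_{A_0}$. Let $W_0\subset\Sigma'\times_{A_0}\Pi$ be the closure of the graph of $U\to\Pi$, and $T_0\subset\Pi$ the closure of the image of $U$. The map $W_0\to\Sigma'$ is proper, and an isomorphism over $U$. The part of $W_0$ over $U_i$ is closed in $U_i\times_{\PP^{n_i}}\Pi$, so it is immersed in $\Pi$. Its image is dense in $T_0$, so it is open in $T_0$.

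Let $\Tscr$ be the thick subcategory in question. We show by Noetherian induction on the support that $\Tscr$ contains every coherent sheaf $\Fscr$. After filtering $\Fscr$, we may assume that it is a module on an integral closed subspace $\Sigma$, of generic rank $s$, and that $\Tscr$ contains all coherent sheaves with smaller support. Choose a Chow diagram with image $\Sigma$. The higher direct images of $\Ol_{W_0}$ have smaller support. So $\Tscr$ contains $\Gscr=H^0(f_*\Ol_{W_0})$, which has generic rank $r>0$. The sheaves $\Fscr^{\oplus r}$ and $\Gscr^{\oplus s}$ are isomorphic on a dense open subspace. Extend the graph of this isomorphism to a coherent subsheaf of $\Fscr^{\oplus r}\oplus\Gscr^{\oplus s}$. Its two projections have kernels and cokernels of smaller support. Hence $\Fscr^{\oplus r}\in\Tscr$, and so $\Fscr\in\Tscr$.
\end{proof}

\begin{lemma}\label{projective}
A complex $M\in D^-_{\Qch}(T)$ is pseudo-coherent if and only if $\RG(T,M(n))$ is pseudo-coherent over $A$ for every $n\in\ZZ$.
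\end{lemma}

\begin{proof}
By Lemma \ref{pc}(3) we may assume $T=\PP^N_A$. Perfect complexes on $\PP^N_A$ have perfect cohomology, so necessity follows from Lemma \ref{basic}(1) and (4). Conversely, Beilinson's resolution of the diagonal exhibits $M$ as a finite extension of shifts of the complexes $\RG(T,M\otimes\Omega^j(j))\otimes_A\Ol(-j)$. These are pseudo-coherent, because the bundles $\Omega^j(j)$ lie in the thick subcategory generated by the $\Ol(n)$.
\end{proof}

We say that a complex satisfies the \emph{valuative condition} if the map $\rho$ of \eqref{rho} is an isomorphism for every test square. For now the base is $X=\Spec A$.

\begin{lemma}\label{lifts}
\begin{enumerate}
\item Every test square for $Z$ has the form $(fw,x)$, for some Chow diagram and some test square $(w,x)$ for $W$. Composition with $f$ is a bijection between the lifts of $(w,x)$ and those of $(fw,x)$, and these are finite in number. In particular, $\Pscr\in D_{\Qch}(Z)$ satisfies the valuative condition if and only if $f^*\Pscr$ does for all Chow diagrams.
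\item A complex $\Qscr\in D_{\Qch}(W)$ satisfies the valuative condition if and only if $\tau^*g_*\Qscr$ is complete for every morphism $\tau:\Spec V\to T$ from a test ring.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (1) follows from Lemma \ref{chow}, as $K$ is algebraically closed. The bijection is the valuative criterion for the proper morphism $f$. Each of the finitely many separated open sets $W_{0,i}$ contains at most one lift.

For (2), note that $T$ is proper over $A$. So for a test square $(w,x)$, the point $gw$ extends uniquely to a morphism $\tau:\Spec V\to T$ over $x$, and all lifts $w_1,\dots,w_r$ of the square lie over $\tau$.

Now fix $\tau$. The scheme $W\times_T\Spec V$ maps to $\Spec V$ by a local isomorphism, and $\Spec V$ has two points. So this scheme is a finite disjoint union, indexed by the $K$-points $w$ over $\tau$, of schemes obtained by gluing $r$ copies of $\Spec V$ along $\Spec K$. The copies are the lifts $w_i$, and for $r=0$ the scheme is $\Spec K$. By base change, $\tau^*g_*\Qscr=\bigoplus_w\Gamma_w$, with Mayer-Vietoris triangles
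$$\Gamma_w\to w^*\Qscr\oplus\bigoplus_{i=1}^rw_i^*\Qscr\to\bigoplus_{i=1}^rw^*\Qscr.$$
Therefore $\Gamma_w[1/t]=w^*\Qscr$ and $\widehat{\Gamma}_w=\bigoplus_i\widehat{w_i^*\Qscr}$, and $\rho$ is obtained from $\Gamma_w\to\widehat\Gamma_w$ by inverting $t$. The cone of the latter map is already $t$-local. So $\Gamma_w$ is complete if and only if $\rho$ is an isomorphism.
\end{proof}

\subsection{The finiteness theorem}

\begin{theorem}\label{finiteness}
In the situation of \S\ref{chowsection}, the following are equivalent for $\Pscr\in D^-_{\Qch}(Z)$:
\begin{enumerate}
\item $\RG(Z,\Escr\otimes\Pscr)$ is pseudo-coherent over $A$ for every $\Escr\in\Perf(Z)$.
\item $g_*f^*\Pscr$ is pseudo-coherent on $T$ for every Chow diagram.
\item $\Pscr$ is constructible and satisfies the valuative condition.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\Fscr_0\in D^b_{\coh}(Z_0)$, write $\Fscr$ for its pullback to $Z$. Let $\Tscr$ be the thick subcategory of those $\Fscr_0$ for which $\RG(Z,\Fscr\otimes\Pscr)$ is pseudo-coherent. For $\Fscr_0=f_*g^*\Ol(n)$, base change and the projection formula give
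\begin{equation}\label{transfer}
\RG(Z,\Fscr\otimes\Pscr)=\RG(T,(g_*f^*\Pscr)(n)).
\end{equation}

Assume (1). Since $\Pscr$ is bounded above and $\RG(Z,\cdot)$ has finite amplitude, Lemma \ref{basic}(4) on $Z_0$ shows that $\Tscr=D^b_{\coh}(Z_0)$. Then (2) follows from \eqref{transfer} and Lemma \ref{projective}. Conversely, assume (2). By \eqref{transfer} and Lemma \ref{projective}, $\Tscr$ contains all the $f_*\Ol_{W_0}$. By Lemma \ref{chow} it contains $\Perf(Z_0)$. As $Z\to Z_0$ is affine, (1) follows from Lemma \ref{basic}(3).

We next show that (2) implies (3). The valuative condition holds by Lemma \ref{lifts}. In each Chow diagram $g$ is an isomorphism over a dense open set, so $f^*\Pscr$ is pseudo-coherent on the base change of a dense open set $W_0^\circ\subset W_0$. The image of $W_0^\circ$ contains a dense open subset of $f(W_0)$. By Noetherian induction, finitely many such images cover $Z_0$. So $\Pscr$ is constructible by Lemma \ref{descent}.

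Finally assume (3), and fix a Chow diagram. Stratify $T_0$ so that each of the open sets $g(W_{0,i}\cap W_{0,j})$ is a union of strata. Over each stratum, $W_0$ is a finite disjoint union of copies of that stratum. So on the corresponding stratum of $T$, the bounded above complex $g_*f^*\Pscr$ is a finite sum of pullbacks of $\Pscr$. Hence it is constructible. Its pullbacks to test rings are complete by Lemma \ref{lifts}. Proposition \ref{key} now gives (2).
\end{proof}

\begin{corollary}\label{criterion}
Let $Z\to X$ be admissible. A complex $\Pscr\in D_{\Qch}(Z)$ is quasi-perfect over $X$ if and only if it has finite Tor-dimension over $X$, is constructible, and satisfies the valuative condition over $X$.
\end{corollary}

\begin{proof}
All the conditions are \'etale local on $X$. This follows from Lemma \ref{qp}(1), Lemma \ref{descent}, and the fact that test rings are strictly henselian. So we may assume the situation of \S\ref{chowsection}.

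Let $N=\bigoplus_IA/I$, the sum over all ideals of $A$. A complex $M\in D(A)$ has finite Tor-dimension if and only if $M\otimes_AN$ is bounded. Likewise, $\Pscr$ has finite Tor-dimension over $A$ if and only if $\Pscr\otimes_AN$ is bounded. Apply Lemma \ref{basic}(5) to the direct image of $\Pscr\otimes_AN$ under the affine morphism $Z\to Z_0$. With Lemma \ref{basic}(3) and the projection formula, it shows that $\Pscr$ has finite Tor-dimension if and only if all the complexes $\RG(Z,\Escr\otimes\Pscr)$, for $\Escr$ perfect, do. In that case $\Pscr$ is bounded, and we conclude by Theorem \ref{finiteness} and Lemma \ref{pc}(2).
\end{proof}

\section{The left adjoint}

For a morphism of spaces $p:Z\to X$ and $\Pscr\in D_{\Qch}(Z)$, put
$$\Pscr^\dagger=\RHomscr^{\Qch}_Z(\Pscr,p^\times\Ol_X).$$

\begin{lemma}\label{dual}
If $\Pscr$ is quasi-perfect over $X$, then $p_*(\Escr^\vee\otimes\Pscr^\dagger)\cong\bigl(p_*(\Escr\otimes\Pscr)\bigr)^\vee$, naturally in $\Escr\in\Perf(Z)$.
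\end{lemma}

\begin{proof}
For $\Gscr\in D_{\Qch}(X)$, adjunction and the projection formula give
$$\RHom(\Gscr,p_*(\Escr^\vee\otimes\Pscr^\dagger))=\RHom(p^*\Gscr\otimes\Escr\otimes\Pscr,p^\times\Ol_X)=\RHom(\Gscr\otimes p_*(\Escr\otimes\Pscr),\Ol_X).\qedhere$$
\end{proof}

\begin{theorem}\label{left}
Let $\Pscr\in D_{\Qch}(X\times_SY)$, and let $(Z,\Qscr)$ be a model of $\Pscr$ over $X$. The following are equivalent:
\begin{enumerate}
\item $\Phi^{X\to Y}_{\Pscr}$ has a left adjoint.
\item $\Pscr$ is quasi-perfect over $X$.
\item $\Qscr$ has finite Tor-dimension over $X$, is constructible, and satisfies the valuative condition over $X$.
\end{enumerate}
When they hold, the left adjoint is $\Phi^{Y\to X}_{\Pscr_L}$ with $\Pscr_L=\RHomscr^{\Qch}_{X\times_SY}(\Pscr,\pi_X^\times\Ol_X)$.
\end{theorem}

\begin{proof}
Conditions (2) and (3) are equivalent by Lemma \ref{qp}(2) and Corollary \ref{criterion}.

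Suppose that $L$ is a left adjoint, and let $\Gscr\in\Perf(Y)$. Since $\Phi^{X\to Y}_{\Pscr}$ preserves coproducts, $L\Gscr$ is compact, hence perfect. Put $N=\pi_{X*}(\pi_Y^*\Gscr^\vee\otimes\Pscr)$. Naturally in $\Escr\in\Perf(X)$ we have
$$\Hom(\Escr,(L\Gscr)^\vee)=\Hom(L\Gscr,\Escr^\vee)=\Hom(\Gscr,\Phi^{X\to Y}_{\Pscr}(\Escr^\vee))=\Hom(\Escr,N).$$
By Yoneda's lemma in $\Perf(X)$, these bijections are induced by a map $(L\Gscr)^\vee\to N$. It is an isomorphism by compact generation. So $N$ is perfect, and (2) follows from Lemma \ref{qp}(3).

Now assume (2). For $\Escr\in\Perf(X\times_SY)$ and $\Gscr\in D_{\Qch}(X)$ there are natural isomorphisms
\begin{align*}
\RHom_X(\pi_{X*}(\Escr\otimes\Pscr_L),\Gscr)
&=\RHom_X\bigl((\pi_{X*}(\Escr^\vee\otimes\Pscr))^\vee,\Gscr\bigr)\tag{L1}\label{L1}\\
&=\RG(X,\pi_{X*}(\Escr^\vee\otimes\Pscr)\otimes\Gscr)\tag{L2}\label{L2}\\
&=\RHom_{X\times_SY}(\Escr,\Pscr\otimes\pi_X^*\Gscr).\tag{L3}\label{L3}
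\end{align*}
Here \eqref{L1} is Lemma \ref{dual}, \eqref{L2} holds because $\pi_{X*}(\Escr^\vee\otimes\Pscr)$ is perfect, and \eqref{L3} is the projection formula. Both ends turn colimits in $\Escr$ into limits, and the $\infty$-category $D_{\Qch}$ is the ind-completion of $\Perf$. So the isomorphism extends naturally to all $\Escr\in D_{\Qch}(X\times_SY)$. Taking $\Escr=\pi_Y^*\Fscr$ gives
$$\Hom_X(\Phi^{Y\to X}_{\Pscr_L}(\Fscr),\Gscr)=\Hom_Y(\Fscr,\Phi^{X\to Y}_{\Pscr}(\Gscr)).\qedhere$$
\end{proof}

\section{The right adjoint}

Since $\Phi^{X\to Y}_{\Pscr}$ preserves colimits, it always has a right adjoint. The question is whether this adjoint has a kernel.

\begin{theorem}\label{right}
Let $\Pscr\in D_{\Qch}(X\times_SY)$, and let $(Z,\Qscr)$ be a model of $\Pscr$ over $Y$. The following are equivalent:
\begin{enumerate}
\item The right adjoint of $\Phi^{X\to Y}_{\Pscr}$ is a Fourier-Mukai transform.
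\item The right adjoint of $\Phi^{X\to Y}_{\Pscr}$ preserves coproducts.
\item $\Phi^{X\to Y}_{\Pscr}$ preserves perfect complexes.
\item $\Pscr$ is quasi-perfect over $Y$.
\item $\Qscr$ has finite Tor-dimension over $Y$, is constructible, and satisfies the valuative condition over $Y$.
\end{enumerate}
When they hold, the right adjoint is $\Phi^{Y\to X}_{\Pscr_R}$ with $\Pscr_R=\RHomscr^{\Qch}_{X\times_SY}(\Pscr,\pi_Y^\times\Ol_Y)$.
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies that $\Phi^{X\to Y}_{\Pscr}$ preserves compact objects, which is (3). Conditions (3), (4) and (5) are equivalent by Lemma \ref{qp} and Corollary \ref{criterion}. Assume (4). For $\Escr\in\Perf(X\times_SY)$ and $\Fscr\in D_{\Qch}(Y)$ we have
\begin{align*}
\RHom_{X\times_SY}(\Escr,\Pscr_R\otimes\pi_Y^*\Fscr)
&=\RG(Y,\pi_{Y*}(\Escr^\vee\otimes\Pscr_R)\otimes\Fscr)\tag{R1}\label{R1}\\
&=\RG\bigl(Y,(\pi_{Y*}(\Escr\otimes\Pscr))^\vee\otimes\Fscr\bigr)\tag{R2}\label{R2}\\
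&=\RHom_Y(\pi_{Y*}(\Escr\otimes\Pscr),\Fscr).\tag{R3}\label{R3}
\end{align*}
The projection formula gives \eqref{R1}, Lemma \ref{dual} gives \eqref{R2}, and \eqref{R3} holds because $\pi_{Y*}(\Escr\otimes\Pscr)$ is perfect. As before, this extends to all $\Escr$. Taking $\Escr=\pi_X^*\Gscr$ proves (1), with the stated kernel.
\end{proof}

\section{The separated case}

We now express quasi-perfection in terms of the support. The next two statements concern the situation of \S\ref{chowsection}.

\begin{lemma}\label{proper}
A closed constructible subset $C\subset Z$ is proper over $A$ if and only if every test square with $z\in C$ has exactly one lift.
\end{lemma}

\begin{proof}
All spaces in this proof are ordinary. Choose finitely many Chow diagrams whose images cover $Z_0$. Separatedness and universal closedness descend along universally closed surjections. So $C$ is proper over $A$ if and only if each $f^{-1}(C)$ is proper over $A$, or equivalently over $T$. By Lemma \ref{lifts}(1) we may thus assume $Z=W$. Necessity is then the usual valuative criterion.

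Conversely, assume the lifting property. Since $g$ is a local isomorphism, the diagonal is a quasi-compact open subset of $C\times_TC$. By uniqueness of lifts and Lemma \ref{rankone}(2), it is closed. So $C$ is separated over $T$.

The lifting property over $T$ persists after base change to any affine $T$-scheme, so it remains to show that $g(D)$ is closed for every closed $D\subset C$. Such a $D$ is a filtered intersection of closed constructible sets $D_\mu\subset C$, and $g(D)=\bigcap_\mu g(D_\mu)$ because $g$ has finite fibers. Each $g(D_\mu)$ is constructible. It is closed by existence of lifts and Lemma \ref{rankone}(2).
\end{proof}

\begin{proposition}\label{modelcase}
Let $\Pscr\in D_{\Qch}(Z)$.
\begin{enumerate}
\item If $Z_0$ is separated over $A_0$ and $\Pscr$ is quasi-perfect over $A$, then $\Pscr$ is pseudo-coherent.
\item If $\Pscr$ is pseudo-coherent and of finite Tor-dimension over $A$, then its support is closed, and $\Pscr$ is quasi-perfect over $A$ if and only if its support is proper over $A$.
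\end{enumerate}
\end{proposition}

\begin{proof}
We use Corollary \ref{criterion}. In (1), $\Pscr$ is bounded and constructible. Any morphism $v:\Spec V\to Z$ is the only lift of the test square that it defines. The valuative condition says that $v^*\Pscr\to\widehat{v^*\Pscr}$ is an isomorphism after inverting $t$, so $v^*\Pscr$ is complete. Apply Proposition \ref{key}.

In (2), embed an affine \'etale chart of $Z_0$ as a closed subscheme of an affine space over $A_0$. By Lemmas \ref{pc}(3) and \ref{polynomial}(2), $\Pscr$ is perfect over the corresponding polynomial ring over $A$. So its support $C$ is closed and constructible. By Nakayama's lemma, $z^*\Pscr\neq0$ if and only if $z\in C$. Each $z_i^*\Pscr$ is complete, so $\rho$ is the diagonal map $z^*\Pscr\to(z^*\Pscr)^{\oplus r}$. This is an isomorphism exactly when $z\notin C$ or $r=1$. Apply Lemma \ref{proper}.
\end{proof}

Together with Theorems \ref{left} and \ref{right}, the following gives the criterion of Theorem \ref{thm2}.

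\begin{theorem}\label{separated}
Let $p:Z\to X$ be any morphism of spaces, and let $\Pscr\in D_{\Qch}(Z)$.
\begin{enumerate}
\item If $p$ is separated and $\Pscr$ is quasi-perfect over $X$, then $\Pscr$ is $p$-perfect.
\item If $\Pscr$ is $p$-perfect, then its support is closed, and $\Pscr$ is quasi-perfect over $X$ if and only if its support is separated and universally closed over $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $X=\Spec A$. Write $Z=\lim Z_\lambda$ as in Lemma \ref{approx}. Let $Z'_\lambda$ be the derived product of $Z_\lambda$ and $\Spec A$ over $\ZZ$, and let $h_\lambda:Z\to Z'_\lambda$ be the induced affine morphism. By Lemma \ref{qp}(2), $\Pscr$ is quasi-perfect if and only if $h_{\lambda*}\Pscr$ is.

Let $\Spec B_\lambda\to Z_\lambda$ be \'etale, with pullback $\Spec B\to Z$, and let $\ZZ[x_1,\dots,x_n]\to B_\lambda$ be surjective. Then $B_\lambda\otimes_\ZZ A$ is pseudo-coherent over $R=A[x_1,\dots,x_n]$. By Lemmas \ref{pc}(3) and \ref{polynomial}(2), the following are equivalent on this chart:
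\begin{itemize}
\item[(i)] $h_{\lambda*}\Pscr$ is pseudo-coherent and of finite Tor-dimension over $A$;
\item[(ii)] $\Pscr|_{\Spec B}$ is perfect over $R$.
\end{itemize}

For (1), choose $\lambda$ with $Z_\lambda$ separated. Then (i) holds on all charts, by Corollary \ref{criterion} and Proposition \ref{modelcase}(1). So $\Pscr$ is $p$-perfect.

For (2), take finitely many charts $A_i\to B_i$ as in Definition \ref{relperf}. We may assume $A_i=A$, since an \'etale $A$-algebra is a perfect module over a polynomial ring over $A$ that surjects onto it. For large $\lambda$, the $\Spec B_i$ descend to an affine \'etale cover of $Z_\lambda$, and the images of the variables descend as well. By Lemma \ref{polynomial}(1) we may add variables until they generate the descended rings. Then (ii) holds on this cover, hence so does (i). By Proposition \ref{modelcase}(2), $\Pscr$ is quasi-perfect if and only if the support $C'$ of $h_{\lambda*}\Pscr$ is proper over $A$.

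Let $C$ be the support of $\Pscr$. On each chart, Lemma \ref{polynomial}(3) shows that $C=V(J)$ is closed, that $C'=V(J')$ for the preimage $J'\subset R$ of $J$, and that $R/J'\to B/J$ is injective and integral. So $C\to C'$ is an integral surjection. It follows that $C$ is separated and universally closed over $A$ if and only if $C'$ is. Since $C'$ is of finite type over $A$, this proves (2).
\end{proof}

\begin{corollary}\label{shriek}
Let $p:Z\to X$ be a separated morphism of Noetherian schemes, essentially of finite type. Then $\Pscr\in D_{\Qch}(Z)$ is quasi-perfect over $X$ if and only if it lies in $D^b_{\coh}(Z)$ and has finite Tor-dimension and proper support over $X$. In this case
$$\Pscr^\dagger\cong\RHomscr_Z(\Pscr,p^!\Ol_X).$$
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{separated} and Remark \ref{noetherian}. Write $p=\bar p\circ j$ as in \S\ref{twisted}. By the projection formula $j_*\Pscr$ is quasi-perfect over $X$, so it is bounded and coherent by the first claim. Moreover $j_*(\Pscr^\dagger)\cong(j_*\Pscr)^\dagger$, since both represent the functor
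$$\Escr\mapsto\Hom_X(p_*(j^*\Escr\otimes\Pscr),\Ol_X)=\Hom_X(\bar p_*(\Escr\otimes j_*\Pscr),\Ol_X).$$
As $j_*\Pscr$ is pseudo-coherent and $\bar p^\times\Ol_X$ is bounded below, $\RHomscr(j_*\Pscr,\bar p^\times\Ol_X)$ has quasi-coherent cohomology and commutes with flat pullback \cite[Proposition 4.6.7]{Lipman}. Therefore
$$\Pscr^\dagger=j^*j_*(\Pscr^\dagger)=j^*\RHomscr(j_*\Pscr,\bar p^\times\Ol_X)=\RHomscr(\Pscr,p^!\Ol_X).\qedhere$$
\end{proof}

\begin{example}\label{affineline}
Let $X=S=\Spec k$ for a field $k$, let $Y=\Spec k[y]$, and let $\Pscr=\Ol_Y$. This kernel is perfect and $Y$ is quasi-projective, but the support is not proper. The functor is $M\mapsto M\otimes_kk[y]$. It does not preserve products, so it has no left adjoint.
\end{example}

\begin{corollary}\label{equivalence}
Let $X$ and $Y$ be separated over $S$, and let $\Pscr\in D_{\Qch}(X\times_SY)$. Suppose either that $\Phi^{X\to Y}_{\Pscr}$ is an equivalence on $D_{\Qch}$, or that $X$ and $Y$ are Noetherian schemes and it restricts to an equivalence $D^b_{\coh}(X)\to D^b_{\coh}(Y)$. Then $\Pscr$ is $\pi_X$- and $\pi_Y$-perfect, its support is universally closed over $X$ and over $Y$, and both $\Pscr_L$ and $\Pscr_R$ are kernels of the inverse.
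\end{corollary}

\begin{proof}
On a Noetherian scheme, $\Escr\in D^b_{\coh}$ is perfect if and only if for each $\Fscr\in D^b_{\coh}$ we have $\Hom(\Escr,\Fscr[i])=0$ for $i\gg0$; to see this, test on residue fields of closed points. So in the second case the functor restricts to an equivalence on perfect complexes. As it preserves colimits, it is an equivalence on $D_{\Qch}$. In both cases the inverse is a left and a right adjoint, and preserves coproducts. Apply Theorems \ref{left}, \ref{right} and \ref{separated}.
\end{proof}

\section{The non-separated case}

We end by showing that the criterion of Theorem \ref{thm1} cannot be reduced to properness.

\begin{proposition}\label{sharp}
Let $Y\to S$ be a morphism of spaces. The criterion of Theorem \ref{thm2} is valid for all $X$ and all $\Pscr\in D_{\Qch}(X\times_SY)$ if and only if $Y$ is separated over $S$.
\end{proposition}

\begin{proof}
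One direction is Theorem \ref{thm2}. For the other, take $X=Y$ and $\Pscr=\Delta_*\Ol_Y$, the kernel of the identity functor. If the criterion is valid, the support $C$ of $\Pscr$ is closed in $Y\times_SY$ and separated over $Y$. It contains $\Delta(Y)$, because $\Ol_Y$ is a retract of $\Delta^*\Delta_*\Ol_Y$. The resulting $Y$-morphism $Y_{\mathrm{red}}\to C$ is proper. So $\Delta$ is universally closed, and hence is a closed immersion.
\end{proof}

The kernel $\Delta_*\Ol_Y$ is at least the direct image of a perfect complex on a space proper over $X$. One might hope that all quasi-perfect kernels are built from such direct images. This is false, because the decomposition given by $\rho$ can be transcendental.

\begin{proposition}\label{exotic}
Let $X=S=\Spec\CC$, and let $Y$ be the projective line with doubled origin. There is a quasi-coherent sheaf $\Pscr$ on $Y$ such that $\Phi^{X\to Y}_{\Pscr}$ has a left adjoint, but $\Pscr$ is not in the thick subcategory generated by the complexes $u_*\Gscr$, where $u:W\to Y$ is a morphism from a proper $\CC$-scheme and $\Gscr\in D^b_{\coh}(W)$.
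\end{proposition}

\begin{proof}
Let $\pi:Y\to\PP^1$ be the projection, $0_1$ and $0_2$ the two origins, and $t$ the coordinate. Put $F=\CC(t)$ and $\widehat F=\CC((t))$. For $\Qscr\in D_{\Qch}(Y)$, let $\Qscr_\eta$ be the generic stalk, $\Qscr_i$ the stalk at $0_i$, and $\Gamma$ the stalk of $\pi_*\Qscr$ at $0$. As in Lemma \ref{lifts}, $\Gamma[1/t]=\Qscr_\eta$ and $\widehat\Gamma=\widehat\Qscr_1\oplus\widehat\Qscr_2$.

Let $\alpha=\exp(t)\in\CC[[t]]$, which is transcendental over $F$. Define linear forms on $\widehat F^2$ by
$$\ell_1(a,b)=b-\alpha a,\qquad \ell_2(a,b)=b-(\alpha+1)a.$$
Let $\Pscr$ be the subsheaf of the constant sheaf $F^2$ which equals $\Ol^2$ away from the origins and has stalks
$$\Pscr_i=\{v\in F^2:\ell_i(v)\in\CC[[t]]\}.$$
The form $\ell_i$ identifies $F^2/\Pscr_i$ with $\widehat F/\CC[[t]]$, and hence identifies $\widehat\Pscr_i$ with $\CC[[t]]$. Since $(\ell_1,\ell_2)$ is an automorphism of $\CC[[t]]^2$, the map $\Ol^2\to\pi_*\Pscr$ is an isomorphism after completion at $0$. It is also one away from $0$, so $\pi_*\Pscr=\Ol^2$.

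The complexes $\pi^*\Ol$, $\pi^*\Ol(1)$ and the skyscraper sheaf at $0_1$ generate $\Perf(Y)$. Indeed, a complex right orthogonal to the skyscraper is a direct image from the second copy of $\PP^1$. Since $\pi_*\Pscr=\Ol^2$ and $\Pscr_1/t\Pscr_1=\CC$, the sheaf $\Pscr$ is quasi-perfect. By Theorem \ref{left} the left adjoint exists.

Now let $\Qscr$ be any quasi-perfect complex on $Y$. Then $\pi_*\Qscr$ is quasi-perfect, hence bounded and coherent by Corollary \ref{shriek}. Therefore
$$\Qscr_\eta\otimes_F\widehat F=\widehat\Qscr_1[1/t]\oplus\widehat\Qscr_2[1/t].$$
Projection to the first summand makes each $H^n(\Qscr_\eta)$ an object of the abelian category of pairs $(N,e)$, where $N$ is a finite-dimensional $F$-vector space and $e$ is an idempotent endomorphism of $N\otimes_F\widehat F$. This construction is a cohomological functor of $\Qscr$. Call $(N,e)$ \emph{algebraic} if the matrix of $e$ in a basis of $N$ has entries algebraic over $F$. Subquotients of algebraic pairs are algebraic. The quasi-perfect $\Qscr$ for which all composition factors of all $H^n(\Qscr_\eta)$ are algebraic form a thick subcategory $\Tscr$.

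Each $u_*\Gscr$ is quasi-perfect and lies in $\Tscr$. Indeed, $W$ is proper over $\PP^1$, and its fiber over $0$ is the disjoint union of $u^{-1}(0_1)$ and $u^{-1}(0_2)$. This decomposition lifts over the henselization of $\Ol_{\PP^1,0}$. So $e$ is defined over the fraction field of the henselization, which is algebraic over $F$.

For $\Pscr$, on the other hand, the kernel and image of $e$ are the lines spanned by $(1,\alpha)$ and $(1,\alpha+1)$. Neither is defined over an algebraic extension of $F$. So $(F^2,e)$ is simple and not algebraic, and $\Pscr\notin\Tscr$.
\end{proof}

\end{document}
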